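\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Degenerate zeros and McKean's theorem]{Degenerate zeros and McKean's breakdown theorem\\ for the $\mu$-$\lambda$ equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Preston proved that for $\lambda=2,3$, a periodic solution of
$$m_t+um_\theta+\lambda u_\theta m=0,\qquad m=\mu(u)-u_{\theta\theta},$$
breaks down exactly when $m_0$ changes sign. For every $\lambda<0$ and nonzero mean $\mu(u)$, we classify all finite patterns of signs and orders of zeros of $m_0$. We find which patterns force breakdown, which force global existence, and which allow both. Two critical orders appear: $|\lambda|$ where $m_0$ crosses zero upward, and $(|\lambda|-1)/2$ where it only touches zero. As a consequence, the sign criterion is valid for all momenta with zeros of order at most $k$ if and only if $\lambda>1$ or $\lambda\le-2k-1$.
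\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider the $\mu$-$\lambda$ equations on $S^1=\mathbb R/\mathbb Z$,
\begin{align}
&m_t+um_\theta+\lambda u_\theta m=0,\label{eq}\\
&m=\sigma-u_{\theta\theta},\qquad \sigma=\int_{S^1}u\,d\theta,\qquad u(0,\cdot)=u_0\in C^2(S^1).\label{mom}
\end{align}
The mean $\sigma$ is conserved and equals $\int m_0\,d\theta$, so each continuous initial momentum $m_0$ determines $u_0$. Let $T\in(0,\infty]$ be the lifespan of the $C^2$ solution. By \emph{McKean's criterion} we mean the statement that $T<\infty$ if and only if $m_0$ changes sign.

McKean~\cite{McK} established this criterion for the periodic Camassa-Holm equation, and Preston~\cite[Theorem 1]{P} proved it for \eqref{eq}--\eqref{mom} with $\lambda=2$ and $\lambda=3$. Global existence for momenta of one sign goes back to \cite{KLM,LMT,TV}. Luo-Ye-Yin~\cite{LYY} recently obtained the analogous theorem for the Degasperis-Procesi equation on the line.

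When $\sigma=0$ we have the generalized Proudman-Johnson equation, which Sarria-Saxton~\cite{SS1,SS2} analyzed through an explicit solution formula. For $\lambda<0$ their results show that signs alone do not decide breakdown. What matters is the order to which $m_0$ vanishes at the maximum points of $u_0'$, and the critical order is $|\lambda|$.

For $\sigma\ne0$ that formula is not available, and we will see that the answer is different. A zero at which $m_0$ does not even change sign can prevent breakdown elsewhere on the circle. Replacing $u$ by $-u(t,-\theta)$ if necessary, \emph{we assume throughout that $\sigma>0$.}

Let $m_0$ be continuous, and $C^1$ away from its zeros. A zero $z$ has \emph{order} $k\in(0,\infty)$ if it is isolated and $m_0'(\theta)/|\theta-z|^{k-1}$ has a finite nonzero limit from each side. The two limits need not have the same size. The zero has order $\infty$ if $m_0=O(|\theta-z|^N)$ for all $N$. We call $m_0$ \emph{admissible} if each of its zeros has an order. In particular every $C^\infty$ function is admissible. Two admissible momenta have the same \emph{type} if an orientation-preserving homeomorphism of $S^1$ matches their signs and the orders of their zeros.

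For $\lambda<0$, a zero $z$ of order $k$ will be called
\begin{itemize}
\item a \emph{trigger} if $k<|\lambda|$ and $m_0$ passes from negative to positive at $z$;
\item a \emph{shield} if either $k\ge|\lambda|$ and $m_0$ takes positive values arbitrarily close to $z$ on the right, or $k>\frac12(|\lambda|-1)$ and $m_0$ is positive on both sides of $z$.
\end{itemize}

\begin{theorem}\label{main}
Let $\lambda<0$, and let $m_0$ be admissible with $\sigma>0$.
\begin{enumerate}
\item[(a)] If $m_0$ has no trigger, then $T=\infty$.
\item[(b)] If $m_0$ changes sign and has no shield, then $T<\infty$. Moreover $u_\theta\to+\infty$ as $t\to T$ along the trajectory of some trigger.
\item[(c)] If $m_0$ has a trigger and an isolated shield, then there are two momenta of the same type as $m_0$, one with $T=\infty$ and one with $T<\infty$. These two have the same positive mean, have the same sign at every point, and coincide near their zeros.
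\end{enumerate}
\end{theorem}

If $m_0$ has finitely many zeros, exactly one of the three cases occurs. Part (c) then says that (a) and (b) contain everything that can be deduced from the type. Parts (a) and (b) also allow infinitely many zeros.

\begin{corollary}\label{cor}
Let $\lambda\in\mathbb R$ and $0<k<\infty$. McKean's criterion holds for all admissible momenta with $\sigma\neq0$ whose zeros have order at most $k$ if and only if
$$\lambda>1\qquad\text{or}\qquad\lambda\le-2k-1.$$
\end{corollary}

For example, suppose $m_0$ has two simple zeros, and one zero of order two with positive values on both sides. Every such solution breaks down if $\lambda\le-5$, both behaviors occur if $-5<\lambda<-1$, and every such solution is global if $-1\le\lambda\le1$. The range $\lambda\ge0$ takes only a few lines and is included for completeness. The contribution of this paper is the treatment of degenerate zeros for $\lambda<0$, above all the exact critical order $\frac12(|\lambda|-1)$.

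Preston's solar model is a planar system in $t$ for each particle label $\theta$. We use instead a planar system in $\theta$ for each $t$. It shows that the Jacobian of the flow is integrable in time wherever $m_0<0$, and that this property spreads to the left through regions where $m_0>0$. In a global solution it must stop somewhere, since the circle keeps its length. The problem is to find which zeros can stop it.

Section~\ref{secback} contains the local theory, and Section~\ref{secsys} derives the planar system. In Section~\ref{secglobal} we show that breakdown needs a trigger. Section~\ref{seccollapse} studies the spreading just described, and Section~\ref{secproof} finishes the proofs. Section~\ref{secout} states what remains open.

\section{Background}\label{secback}

A solution is a function $u\in C([0,T);C^2)\cap C^1([0,T);C^1)$ satisfying \eqref{eq} in the sense of distributions. Let $\eta$ be its flow, so that $\eta_t=u\circ\eta$ and $\eta(0,\theta)=\theta$, and put
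$$\rho=\eta_\theta,\qquad\phi=\ln\rho,\qquad q=-\lambda,\qquad p=q+1 .$$
We recall from \cite[Section 2]{P} the transport law and the integrated equation:
\begin{gather}
m\circ\eta=m_0\rho^{q},\label{transport}\\
u_{t\theta}+uu_{\theta\theta}=\frac p2u_\theta^2+\lambda\sigma(u-\sigma)-\frac{3-\lambda}{2}\int_{S^1}u_\theta^2\,d\theta.\label{integrated}
\end{gather}
Since $\phi_t=u_\theta\circ\eta$, the first of these gives
\begin{equation}\label{wave}
\phi_{t\theta}=(\sigma-m\circ\eta)\rho=\sigma\rho-m_0\rho^p .
\end{equation}
We write $m^-=\max(-m,0)$. The letters $c$ and $C$ denote positive constants independent of time.

\begin{proposition}\label{local}
Each $u_0\in C^2(S^1)$ has a unique maximal solution. If $T<\infty$, then
$$\int_0^T\!\!\int_{S^1}m^-\,d\theta\,dt=\infty.$$
\end{proposition}

\begin{proof}
This is the usual Lagrangian argument. By \eqref{wave} and $\int\rho\,d\theta=1$, any solution satisfies
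$$\rho_t=w\rho,\qquad w=W-\int_0^1\rho W\,d\theta,\qquad W(\theta)=\int_0^\theta(\sigma\rho-m_0\rho^p)\,ds .$$
This is a smooth ODE on the positive functions in $C[0,1]$.

Conversely, solve this ODE with $\rho(0)=1$. The quantities $L=\int\rho\,d\theta$ and $D=W(1)$ start at $1$ and $0$. We have $L'=(1-L)\int\rho W\,d\theta$, so $L\equiv1$. Then $D'=\frac p2\big(w(0)+w(1)\big)D$, so $D\equiv0$. Thus $w$ and $\rho$ are periodic and $C^1$. Choose the primitive $\eta$ of $\rho$ with $\eta(0,\theta)=\theta$ and $\int\eta_t\rho\,d\theta=\sigma$. Then $u=\eta_t\circ\eta^{-1}$ has mean $\sigma$ and satisfies \eqref{transport}, hence \eqref{eq}.

The ODE can be continued while $\ln\rho$ stays bounded. The last assertion follows because $|w|\le\int|u_{\theta\theta}|\,d\theta\le2\sigma+2\int m^-\,d\theta$.
\end{proof}

\section{A planar system in the particle label}\label{secsys}

Define
$$a(t,\theta)=\sigma\int_0^t\rho\,d\tau,\qquad B(t,\theta)=\int_0^t\rho^p\,d\tau,\qquad b=m_0B .$$
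Both $a$ and $B$ increase with $t$. By \eqref{transport} and \eqref{wave},
\begin{equation}\label{basic}
\phi_\theta=a-b,\qquad\int_{S^1}a\,d\theta=\sigma t,\qquad\int_{S^1}m_0^-B\,d\theta=\int_0^t\!\!\int_{S^1}m^-\,d\theta\,d\tau .
\end{equation}

\begin{lemma}
For $0<t<T$ there is a continuous function $\kappa(t,\theta)\in[0,1]$ such that
\begin{equation}\label{system}
a_\theta=a\Big(\frac a2-\kappa b\Big),\qquad B_\theta=pB\Big((1-\kappa)a-\frac b2\Big).
\end{equation}
Consequently, for any $z$,
\begin{equation}\label{duhamel}
\frac1{B(t,\theta)}=\frac{E(z,\theta)}{B(t,z)}+\frac p2\int_z^\theta m_0(s)E(s,\theta)\,ds,\qquad E(s,\theta)=\exp\Big(-p\int_s^\theta(1-\kappa)a\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $a_{t\theta}=a_t(a-m_0B)$ and $B_{t\theta}=pB_t(a-m_0B)$. Integrate in time and set $\kappa=(aB)^{-1}\int_0^tBa_\tau\,d\tau$. Then $\int_0^taB_\tau\,d\tau=(1-\kappa)aB$, which gives both \eqref{system} and $0\le\kappa\le1$. The second equation in \eqref{system} is linear in $1/B$, and \eqref{duhamel} is its solution.
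\end{proof}

Without the term $\sigma\rho$, equation \eqref{wave} is Liouville's equation, and \eqref{duhamel} with $E=1$ is its classical solution. Comparison with Liouville's equation was used to prove breakdown for other Euler-Arnold equations by Bauer-Preston-Valletta~\cite{BPV}. Here it disposes of nonnegative $\lambda$.

\begin{proposition}\label{nonneg}
If $0\le\lambda\le1$, all solutions are global. If $\lambda>1$, McKean's criterion holds for all $u_0\in C^2$.
\end{proposition}

\begin{proof}
For $0\le\lambda\le1$, the $L^{1/\lambda}$ norm of $m$ is conserved by \eqref{transport}, so Proposition~\ref{local} gives $T=\infty$. That proposition also covers $m_0\ge0$ for every $\lambda$.

Let $\lambda>1$, so that $p<0$. Suppose $m_0<0$ on $[\theta_1,\theta_3]$, and fix $\theta_2\in(\theta_1,\theta_3)$. As in \cite{McK,P}, we have $\phi_\theta\ge0$ on this interval, so $\rho(t,\theta_2)\le1/(\theta_3-\theta_2)$. Hence $B(t,\theta_2)\ge ct$. But \eqref{duhamel} gives $1/B(t,\theta_2)\ge\frac p2\int_{\theta_1}^{\theta_2}m_0\,d\theta>0$, so $t$ is bounded.
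\end{proof}

\emph{From now on $\lambda<0$}, so that $q=|\lambda|>0$ and $p>1$. H\"older's inequality gives
\begin{equation}\label{holder}
a\le\sigma t^{q/p}B^{1/p},\qquad\int_Ia\,d\theta\le\sigma t^{q/p}\Big(\int_I\omega B\,d\theta\Big)^{1/p}\Big(\int_I\omega^{-1/q}\,d\theta\Big)^{q/p}
\end{equation}
for any interval $I$ and any weight $\omega$ that is positive almost everywhere.

One combination of the equations \eqref{system} does not involve $\kappa$. Put
$$R=a-\frac bp=\phi_\theta+\frac qp\,b .$$

\begin{lemma}\label{weight}
Suppose $m_0$ and $g$ are absolutely continuous on $I=[\theta_1,\theta_2]$, with $g>0$ almost everywhere. Let $\omega=qm_0g'-m_0'g$. Then for all $t<T$,
\begin{equation}\label{test}
\frac14\int_Ig\phi_\theta^2\,d\theta+\frac1p\int_I\omega B\,d\theta\le\big[gR\big]_{\theta_1}^{\theta_2}+\int_I\frac{g'^2}{g}\,d\theta .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{system} we have $a_\theta-m_0B_\theta/p=\frac12(a-b)^2$, that is,
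\begin{equation}\label{Req}
R_\theta=\tfrac12\phi_\theta^2-\tfrac1pm_0'B .
\end{equation}
Hence $(gR)_\theta=\frac12g\phi_\theta^2+g'\phi_\theta+\frac1p\omega B$. Now use $\frac14g\phi_\theta^2+g'\phi_\theta\ge-g'^2/g$ and integrate.
\end{proof}

Identity \eqref{Req} is a local form of the conservation of $\int m_\theta^2m^{-2-1/\lambda}\,d\theta$ for positive $m$. This is the counterpart of a known invariant of the $b$-family~\cite{DHH}, which Hone-Lafortune~\cite{HL} used for $b<-1$.

\section{Global existence in the absence of triggers}\label{secglobal}

Part (a) of Theorem~\ref{main} is contained in the following statement.

\begin{proposition}\label{where}
If $m_0$ is admissible and $T<\infty$, there is a trigger $z$ such that $B(t,z)\to\infty$ and $u_\theta(t,\eta(t,z))\to+\infty$ as $t\to T$.
\end{proposition}

\begin{proof}
Let $K=e^{p\sigma T}$, so that $1/K\le E\le K$ on intervals of length at most one. For a point $z$, write $B_0=B(t,z)$. If $J$ is such an interval containing $z$, then \eqref{duhamel} shows that
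\begin{equation}\label{near}
pK^2B_0\int_J|m_0|\,d\theta\le1\quad\Longrightarrow\quad B\le2KB_0\ \text{ on }J .
\end{equation}
If $B(\cdot,z)$ were bounded for every $z$, compactness would make $B$ uniformly bounded. This contradicts \eqref{basic} and Proposition~\ref{local}. So we may fix $z$ with $B_0\to\infty$.

If $m_0<0$ immediately to the right of $z$, or $m_0>0$ immediately to its left, then \eqref{duhamel} makes $1/B$ negative somewhere for $t$ near $T$. Thus $z$ is a zero, and if its order $k$ is finite, $m_0$ passes from negative to positive there.

Suppose $k\ge q$. For $t$ near $T$, \eqref{near} applies to $J=[z,z+cB_0^{-1/p}]$ with $c$ small. This gives $\int_J|\phi_\theta|\,d\theta\le C$, and therefore
$$1\ge\int_J\rho\,d\theta\ge c\rho(t,z)B_0^{-1/p}.$$
In other words $B_0'\le CB_0$, which contradicts $B_0\to\infty$. Hence $z$ is a trigger.

Finally let $w(t)=u_\theta(t,\eta(t,z))$. Since $|u-\sigma|\le\|u_\theta\|_{L^2}$, equation \eqref{integrated} gives $w'\le C(1+w^2)$. So $\arctan w-Ct$ is nonincreasing, and $w$ has a limit in $[-\infty,\infty]$. This limit is $+\infty$, because $\rho(t,z)=\exp\int_0^tw\,d\tau$ is unbounded.
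\end{proof}

\section{Properties of collapsing particles}\label{seccollapse}

Let $m_0$ be admissible and define
$$\Omega=\Big\{\theta\in S^1:\ \sup_{t<T}\big(a(t,\theta)+B(t,\theta)\big)<\infty\Big\}.$$
In a global solution these particles collapse, in the sense that $\rho$ is integrable in time. By \eqref{system}, the function $1/(1+a+B)$ is Lipschitz in $\theta$ uniformly in $t$. Hence $\Omega$ is open, and $a$ and $B$ are uniformly bounded on its compact subsets.

The first lemma produces points of $\Omega$. The next two extend $\Omega$ to the left.

\begin{lemma}\label{seed}
If $m_0(\theta)\le\frac\sigma2(z-\theta)^q$ on an interval $[\theta_1,z]$ of length less than one, then $[\theta_1,z)\subset\Omega$.
\end{lemma}

\begin{proof}
As long as $m\circ\eta\le\sigma$ on this interval, \eqref{wave} shows that $\rho$ is nondecreasing in $\theta$ there. Then $(z-\theta)\rho\le1$, and so $m\circ\eta\le\sigma/2$ by \eqref{transport}. By continuity both bounds hold for all $t<T$.

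It follows that $\phi_\theta\ge a/2$, and thus $a_\theta=\int_0^ta_\tau\phi_\theta\,d\tau\ge a^2/4$. Integrating up to $z$ gives $a\le4/(z-\theta)$. Finally $B\le(z-\theta)^{-q}a/\sigma$.
\end{proof}

\begin{lemma}\label{positive}
If $m_0(z)>0$ and $(z,z+\delta]\subset\Omega$ for some $\delta>0$, then $z\in\Omega$.
\end{lemma}

\begin{proof}
We may assume $m_0>0$ on $I=[z-\delta,z+\delta]$. Take $g=m_0^{1/q}(\theta-z+\delta)^2$ in Lemma~\ref{weight}. Then $\omega\ge0$ and the right side of \eqref{test} is bounded, so $\int_z^{z+\delta}\phi_\theta^2\,d\theta\le C$. Hence $\rho(t,z)\le C\rho(t,z+\delta)$ for all $t$.
\end{proof}

The second critical order enters in the following lemma.

\begin{lemma}\label{touch}
Let $z$ be a zero of order $k\le\frac12(q-1)$ with $m_0>0$ on both sides. If $(z,z+\delta_0]\subset\Omega$ for some $\delta_0>0$, then $z\in\Omega$.
\end{lemma}

\begin{proof}
Take $z=0$ and $\delta_0$ small. Write $a_0=a(t,0)$ and $B_0=B(t,0)$, and set
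$$\gamma=\frac{2(k+1)}p\le1,\qquad\alpha=\theta a,\qquad\beta=\theta b .$$
Note that $p>2$. Below, $\delta\in(0,\delta_0)$ is small and independent of $t$.

\emph{Step 1: the left side.} On $[-2\delta,0)$ we have $m_0'\le0$ and $\phi_\theta\le R$. By \eqref{Req}, $R_\theta\ge R^2/2$ wherever $R<0$. Since $R$ is finite on $[-2\delta,0]$, this forces $R\ge-2/\delta$ on $[-\delta,0]$. On that interval we therefore have
$$0\le b\le C(1+a),\qquad|a_\theta|\le C(1+a)^2,\qquad|B_\theta|\le C(1+a)B .$$
For small $c$ it follows that $1+a\le2(1+a_0)$ and $B\ge B_0/2$ on $[-c/(1+a_0),0]$. Evaluating $b\le C(1+a)$ at the left endpoint gives
\begin{equation}\label{leftbound}
B_0\le C(1+a_0)^{k+1}.
\end{equation}
So it is enough to bound $a_0$. Assume instead that $a_0\to\infty$ as $t\to T$, and consider only times at which $a_0$ is large.

\emph{Step 2: a constraint on the right side.} Apply Lemma~\ref{weight} on $[\theta,\delta_0]$ with $g=m_0^{1/q}$, for which $\omega=0$. We get $g(\theta)R(t,\theta)\le C+\int_\theta^{\delta_0}g'^2/g$. With $r=k/q$, we have $g\sim g_0\theta^r$ and $g'/g\sim r/\theta$ as $\theta\to0^+$, for some $g_0>0$. Hence
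$$\theta R\le\frac{r^2}{1-r}+o(1)\qquad\text{as }\theta\to0^+,$$
uniformly in $t$. The hypothesis on $k$ gives $r<\frac12$ and $\frac r{1-r}\le1-\frac2p$. For small $\delta$ we conclude that
\begin{equation}\label{cone}
\alpha\le\frac\beta p+\frac12-\frac1p\qquad\text{on }(0,\delta].
\end{equation}

\emph{Step 3: the inner scale.} Put $\theta_0=1/a_0$ and $y=B_0/a_0^{k+1}$. By \eqref{leftbound}, $y\le C$. Where $m_0\ge0$, the system \eqref{system} implies
$$-ab\le a_\theta\le a^2/2,\qquad B_\theta\le paB.$$
On $[0,\theta_0]$ we obtain in turn
$$a\le2a_0,\qquad B\le e^{2p}B_0,\qquad b\le Cya_0,\qquad a\ge e^{-Cy}a_0 .$$
Thus $\alpha(\theta_0)\ge e^{-Cy}$ and $\beta(\theta_0)\le Cy$. Comparison with \eqref{cone} shows that $y\ge c$.

By \eqref{duhamel} we have $1/B\le1/B_0+\frac p2\int_0^\theta m_0$ on $(0,\delta]$, so
$$\frac1\beta\le C\Big(\frac{\theta_0}\theta\Big)^{k+1}+\frac p{2\theta m_0(\theta)}\int_0^\theta m_0\,ds .$$
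The last term tends to $1/\gamma$ as $\theta\to0$. For small $\delta$ and a large constant $L$, therefore,
\begin{equation}\label{betalow}
\beta\ge\tfrac78\gamma\ge\gamma-\tfrac18\qquad\text{on }[L\theta_0,\delta].
\end{equation}

\emph{Step 4: an increasing quantity.} Let $Q=\theta^{1-\gamma}aB^{-2/p}$. On $(0,\delta]$ this is comparable to $\alpha\beta^{-2/p}$, so Step 3 gives $Q(\theta_0)\ge c$. By \eqref{system},
\begin{equation}\label{Qeq}
\theta(\ln Q)_\theta=\kappa\Big(1-\gamma+\frac\alpha2\Big)+(1-\kappa)\Big(1-\gamma+\beta-\frac{3\alpha}2\Big).
\end{equation}
By \eqref{cone},
$$1-\gamma+\beta-\frac{3\alpha}2\ge\frac14+\frac3{2p}(1-\gamma)+\Big(1-\frac3{2p}\Big)(\beta-\gamma).$$
The right side is at least $-1$ on $(0,\delta]$, so $Q(L\theta_0)\ge c$. On $[L\theta_0,\delta]$ it is at least $\frac18$ by \eqref{betalow}, and there \eqref{Qeq} yields
$$\theta(\ln Q)_\theta\ge\min\{\alpha/2,\,1/8\}.$$
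In particular $Q$ increases on this interval, so $\alpha\ge cQ\beta^{2/p}\ge c$. Hence $\theta(\ln Q)_\theta\ge c$, and $Q(t,\delta)\ge c(\delta a_0/L)^c\to\infty$. But $Q(t,\delta)$ is bounded, by \eqref{betalow} and the fact that $\delta\in\Omega$. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secproof}

Part (a) was proved in Proposition~\ref{where}. We next prove (b), and then construct the two examples needed for (c).

\begin{theorem}[Theorem \ref{main}(b)]
If an admissible $m_0$ changes sign and has no shield, then $T<\infty$.
\end{theorem}

\begin{proof}
Call $\theta$ \emph{passive} if $m_0\le0$ on some interval $[\theta,\theta+\ell]$ with $\ell>0$. Passive points exist, and they belong to $\Omega$ by Lemma~\ref{seed}. Since there are no shields, any other point is one of the following:
\begin{enumerate}
\item[(i)] a point where $m_0>0$;
\item[(ii)] a zero of order at most $\frac12(q-1)$ with $m_0>0$ on both sides;
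\item[(iii)] a trigger.
\end{enumerate}
In all three cases $m_0>0$ immediately to the right of the point.

Let $\theta_*$ be of kind (i) or (ii), and let $\theta^*$ be the infimum of the passive points to its right. By the last observation, $\theta^*>\theta_*$ and $\theta^*$ is itself passive. We have $m_0\ge0$ on $[\theta_*,\theta^*)$, so every point of this interval is of kind (i) or (ii). If the compact set $[\theta_*,\theta^*]\setminus\Omega$ were nonempty, its largest element would contradict Lemma~\ref{positive} or Lemma~\ref{touch}. Thus $S^1\setminus\Omega$ consists of triggers. It is compact and triggers are isolated zeros, so it is finite.

Let $z\in S^1\setminus\Omega$ have order $k<q$, and choose $s$ with $1<s<1+q-k$. On a small interval $I$ centered at $z$, take $g=|\theta-z|^s$. Then $g'^2/g$ is integrable, and
$$\omega=\big(qs-k+o(1)\big)|m_0|\,|\theta-z|^{s-1}\ge c|\theta-z|^{k+s-1},$$
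so $\omega^{-1/q}$ is also integrable. The endpoints of $I$ lie in $\Omega$. Therefore \eqref{test} and \eqref{holder} give $\int_Ia\,d\theta\le Ct^{q/p}$.

Outside these finitely many intervals $a$ is bounded. Hence $\sigma t=\int_{S^1}a\,d\theta\le C+Ct^{q/p}$ for all $t<T$, and $T$ is finite. The assertion about $u_\theta$ in Theorem~\ref{main}(b) now follows from Proposition~\ref{where}.
\end{proof}

The next result shows in particular that the range of $k$ in Lemma~\ref{touch} is optimal.

\begin{theorem}\label{shield}
If an admissible momentum has an isolated shield, then some momentum of the same type, with positive mean, has $T=\infty$.
\end{theorem}

\begin{proof}
Place the shield at $0\equiv1$, and let $k$ be its order.

Suppose first that $k\ge q$. Choose $\theta_1>0$ with $m_0>0$ on $(0,\theta_1]$. On $[\theta_1,1]$ we have $m_0\le C(1-\theta)^q$. Add to $m_0$ a smooth nonnegative function supported in $(0,\theta_1)$, so large that the new mean is at least $2C$. By Lemma~\ref{seed}, $\Omega$ then contains $[\theta_1,1)$, and with it every trigger. Proposition~\ref{where} gives $T=\infty$.

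Now suppose $\frac12(q-1)<k<q$, with positive momentum on both sides of the shield. Then $\gamma=2(k+1)/p>1$. Fix $\varepsilon>0$ with
$$\nu:=\gamma-\varepsilon>1,\qquad e^{-2p\varepsilon}\ge\tfrac12 .$$
Choose $n$ on $[0,1]$, equal to $x^k$ on $[0,\frac12]$ and to $1$ near $x=1$, such that
\begin{equation}\label{area}
\int_0^1n^-\,dx\le\frac18\int_0^{1/2}n\,dx
\end{equation}
and such that $n$ reproduces in $(\frac12,1)$ all the other zeros and signs of the given momentum. To do this, rescale an arc containing those zeros, multiply by a small positive constant, and join with positive $C^1$ pieces. Let $f$ be smooth and positive on $[0,1)$, equal to $1$ near $0$ and to $(1-x)^k$ near $1$. Define
$$m_0(\theta)=n(\theta/\delta)\ \text{ on }[0,\delta],\qquad m_0(\theta)=f\Big(\frac{\theta-\delta}{1-\delta}\Big)\ \text{ on }[\delta,1].$$
This has the required type, and $c\le\sigma\le C$ for small $\delta$. Here and below, constants do not depend on $\delta$.

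Suppose that $0<t<T$ and
\begin{equation}\label{boot}
\theta a(t,\theta)\le\varepsilon\qquad\text{for }0\le\theta\le\delta .
\end{equation}
The same bound then holds at all times $\tau\le t$. We will improve $\varepsilon$ to $CD$, where $D=\delta^{k/(k+1)}$. Write $a_0=a(\tau,0)$, $B_0=B(\tau,0)$ and $r=k/q<1$.

\emph{Step 1: a lower bound for $B_0$.} On $[\delta,1]$ use the variable $x=(\theta-\delta)/(1-\delta)$. Fix $s$ with $0<s<\min\{q,p(1-r)\}$. For small $\zeta>0$, put
$$g=f(x)^{1/q}\int_0^xy^s(1-y)^{s-1}\,dy\qquad\text{for }x\le1-\zeta,$$
and continue $g$ as a constant up to $x=1$. The weight in Lemma~\ref{weight} satisfies
$$\omega\ge c\,x^s(1-x)^{pr+s-1}.$$
For $x<1-\zeta$ this follows by differentiation. For $x>1-\zeta$ it follows from $\omega=-m_0'g\ge c(1-x)^{k-1}\zeta^r$, since $k+r=pr$. By the choice of $s$, we have $\int\omega^{-1/q}\,d\theta\le C$ uniformly in $\zeta$.

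Since $g$ vanishes at $\theta=\delta$ and $R=a_0$ at $\theta=1$, inequality \eqref{test} gives
$$\int_\delta^1\omega B\,d\theta\le C(\zeta^ra_0+\zeta^{r-1}).$$
Taking $\zeta=c/(1+a_0)$ and using \eqref{holder}, we get
$$\int_\delta^1a\,d\theta\le C\tau^{q/p}(1+a_0)^{(1-r)/p}.$$

On $[0,\delta/2]$ we have $a_\theta\le a^2/2$, so $a\le2(1+a_0)$ for $\theta\le\min\{\delta/2,1/(1+a_0)\}$. Using \eqref{boot} on the rest of $[0,\delta]$ gives $\int_0^\delta a\,d\theta\le C\ln(2+a_0)$. The two integrals of $a$ add up to $\sigma\tau$, so $\tau\le C(1+a_0)^{1-r}$. Combined with $a_0^p\le\sigma^p\tau^qB_0$, this shows that
\begin{equation}\label{lower}
B_0\ge c\,a_0^{k+1}\qquad\text{whenever }a_0\ge1 .
\end{equation}

\emph{Step 2: the interval $(0,\delta/2]$.} Here $h(\theta):=\frac p2\int_0^\theta m_0$ is a constant multiple of $\delta^{-k}\theta^{k+1}$. Define $\theta_\tau>0$ by the identity $B_0h(\theta)=(\theta/\theta_\tau)^{k+1}$. By \eqref{lower},
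\begin{equation}\label{scale}
\theta_\tau\le CD/a_0\qquad\text{whenever }a_0\ge1 .
\end{equation}
For small $\delta$ we therefore always have $a_0\min\{\theta_\tau,\delta/2\}\le1$, and so $a\le2a_0$ on $[0,\min\{\theta_\tau,\delta/2\}]$. Together with \eqref{boot}, this gives
$$\int_0^\theta a\le2+\varepsilon\ln^+(\theta/\theta_\tau).$$
By \eqref{duhamel} we have $1/B\le1/B_0+h$, and hence
$$\int_0^\theta b\ge\frac2p\ln(1+B_0h)\ge\gamma\ln^+(\theta/\theta_\tau).$$
Since $\phi_\theta=a-b$, we conclude that
$$\rho(\tau,\theta)\le e^2\rho(\tau,0)\min\{1,(\theta_\tau/\theta)^\nu\}.$$
Multiply by $\sigma$ and integrate over $\tau\in[0,t]$, using $y=a_0(\tau)$ as the variable. By \eqref{scale} and $\nu>1$,
$$a(t,\theta)\le e^2+e^2\int_0^\infty\min\Big\{1,\Big(\frac{CD}{y\theta}\Big)^\nu\Big\}\,dy\le C\Big(1+\frac D\theta\Big).$$
As $\delta\le D$, we have $\theta a(t,\theta)\le CD$ on $[0,\delta/2]$.

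\emph{Step 3: the interval $[\delta/2,\delta]$.} By \eqref{boot}, $\int_{\delta/4}^\delta a\,d\theta\le2\varepsilon$. Thus $\frac12\le E(\theta',\theta)\le1$ for $\delta/4\le\theta'\le\theta\le\delta$. Let $H=h(\delta/2)$. Then $h(\delta/4)\le H/2$, and $\frac p2\int m_0^-\,d\theta\le H/8$ by \eqref{area}. Formula \eqref{duhamel} with $z=\delta/4$ gives $1/B\ge H/4-H/8$ on $[\delta/2,\delta]$. Consequently
\begin{equation}\label{negbound}
\int_{S^1}m_0^-B\,d\theta\le\frac2p .
\end{equation}
It follows that $\rho(\tau,\theta)\le e^{2\varepsilon+2/p}\rho(\tau,\delta/2)$ on $[\delta/2,\delta]$. Hence $\theta a(t,\theta)\le CD$ on all of $[0,\delta]$.

Choose $\delta$ so small that $CD\le\varepsilon/2$. Since $a$ vanishes at $t=0$, continuity shows that \eqref{boot} holds for every $t<T$. So does \eqref{negbound}, and then $T=\infty$ by \eqref{basic} and Proposition~\ref{local}.
\end{proof}

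\begin{proposition}\label{force}
If an admissible $m_0$ has a trigger, it can be changed away from its zeros, keeping its mean and its sign at every point, so that $T\le1$.
\end{proposition}

\begin{proof}
Place the trigger at $0$, and let $k<q$ be its order. For small $\delta$, let $\chi\ge0$ be smooth, supported in $(\delta/2,\delta)$, and of integral one. Replace $m_0$ by $m_0+M\big(\chi(\theta)-\chi(-\theta)\big)$ with $M>0$.

Suppose $T>1$. At $t=1$ we have $e^{-p\sigma}\le E\le e^{p\sigma}$. Formula \eqref{duhamel} with $z=0$ gives $1/B\ge c|\theta|^{k+1}$ for $|\theta|\le\delta$, and $1/B\ge cM-C$ for $\delta\le|\theta|\le\frac12$. The constants are independent of $\delta$ and $M$. By \eqref{basic} and \eqref{holder}, for large $M$,
$$1\le\int_{S^1}B(1,\theta)^{1/p}\,d\theta\le C\delta^{(q-k)/p}+(cM-C)^{-1/p}.$$
This is false when $\delta$ is small and $M$ is large.
\end{proof}

Applying Proposition~\ref{force} to the momentum produced by Theorem~\ref{shield} proves part (c). This completes the proof of Theorem~\ref{main}.

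\begin{proof}[Proof of Corollary \ref{cor}]
Proposition~\ref{nonneg} covers $\lambda\ge0$. If $\lambda\le-2k-1$, no zero of order at most $k$ is a shield, so parts (a) and (b) of Theorem~\ref{main} give the criterion. If $-2k-1<\lambda<0$, take a sign-changing momentum with three zeros of order $k$, one of which has positive values on both sides. That zero is a shield, and Theorem~\ref{shield} gives a counterexample.
\end{proof}

\section{Outlook}\label{secout}

Theorem~\ref{main} is complete for types with finitely many zeros, but one question remains if the examples are required to be $C^\infty$. When the given momentum is smooth and the shield has order $k\ge|\lambda|$, both examples in (c) are smooth. When $\frac12(|\lambda|-1)<k<|\lambda|$, our global example behaves like $c_\pm|\theta|^k$ on the two sides of the shield, with $c_+$ much larger than $c_-$. For even $k$ it is of class $C^{k-1,1}$ there, but not $C^k$. We have not decided whether a zero in this range with $c_+=c_-$ can prevent breakdown. For a smooth double zero, the undecided values are $-5<\lambda<-2$.

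For $\lambda<0$ we have also left aside momenta that are not admissible, and those that have both triggers and shields but no isolated shield. Part (c) shows that no criterion covering all data can depend only on the mean, the sign of $m_0$, and its germs at the zeros.

\end{document}
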